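# Soft-margin classification of object manifolds: exact capacity and learning curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The responses of a neural population to one object, seen under varying conditions, form a manifold. An existing replica theory describes soft-margin classification of such manifolds. For spheres it predicts a load beyond which the optimal weights vanish, and it approximates other shapes by effective spheres. Here we solve the problem rigorously for general shapes and extend it to generalization from samples. The soft capacity is given by a one-dimensional maximization. It does not depend on the loss, and arbitrary correlations between the manifold centers enter it through a single number. We prove the mean-field equations for the weights and fields and find their exact behavior at the transition. We then determine how the error of a soft-margin classifier falls with the number $m$ of samples per manifold, which was an open question. The learning curve has a phase transition at the max-margin capacity. For $D$-dimensional spheres and ellipsoids the error is $\exp[-(C+o(1))m^{4/(D+3)}]$ below capacity, with an explicit $C$. It is of order $m^{-(D-1)/(D+3)}$ at capacity, and it stays positive above.

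## I. Introduction

*Classification of manifolds.* Invariant recognition requires a readout that gives the same answer at all points of an object's manifold. Gardner's theory of linear separation of points [1] was extended to manifolds by Chung, Lee and Sompolinsky [2]. It gives the largest number of objects per neuron, $\alpha_H$, that can be separated without errors. Soft-margin classifiers [3] replace the separation constraints by penalties on slack variables, so they remain defined at larger loads.

*Previous works on soft classification of manifolds.* One slack variable per manifold was proposed in [4]. Cohen and Sompolinsky [5] analyzed this method with replicas and discovered a second capacity, $\alpha_S$, above which the optimal weight vector is zero. They computed $\alpha_S$ for identical spheres with independent centers and a quadratic penalty. For other shapes they inserted an effective radius and dimension into the equations for spheres. They left open both correlated centers and the scaling of the error with the number of samples. Correlations have been treated for max-margin classification [6,7] and for regression [8]. To our knowledge, [5] remains the most complete theory of the soft-margin problem.

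*Previous works on rigorous methods.* Our passage to the thermodynamic limit uses Gordon's inequality [9] and its convex counterpart [10,11]. These are standard tools, and they have been applied to augmented data in [12]. Our capacity formula has the form of the Gaussian distance formulas of compressed sensing [13].

*The role of sampling.* The test points in [5] are noisy copies of points from manifolds that the learner already has in full. A learner usually sees only $m$ samples of each object and must classify new ones. This error was measured numerically in [4], and estimates for max-margin classifiers are discussed in [14]. Here we find the soft capacity for all shapes and centers (Theorem 1) and prove the mean-field theory (Theorems 2 and 3). We then use that theory to derive the learning curve (Theorem 4). Complete proofs are in the Appendix.

## II. Results

### A. Methods for soft classification

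There are $P$ objects with labels $y^\mu=\pm1$. Object $\mu$ consists of the points

$$
\boldsymbol x^\mu(\vec S)=\boldsymbol u_0^\mu+\sum_{l=1}^D S_l\,\boldsymbol u_l^\mu\in\mathbb R^N,\qquad \vec S\in\mathcal M^\mu ,
\tag{1}
$$

where the compact set $\mathcal M^\mu\subset\mathbb R^D$ is its shape. We write $S=(1,\vec S)$ and $e_0=(1,\vec 0)$. Weights $\boldsymbol w$ produce fields $V^\mu\in\mathbb R^{D+1}$ with components $V_l^\mu=y^\mu\boldsymbol w\cdot\boldsymbol u_l^\mu$. The smallest field on the manifold is $g_\mu(V^\mu)$, where

$$
g_\mu(V)=\min_{\vec S\in\mathcal M^\mu}V\cdot S .
$$

This depends only on the convex hull, so we take shapes to be convex.

Throughout, $t=(t_0,\vec t\,)$ is a standard Gaussian vector in $\mathbb R^{D+1}$, $H$ is the Gaussian tail function, and $a_\pm=\max(\pm a,0)$. The thermodynamic limit is $N\to\infty$ with $P/N\to\alpha\in(0,\infty)$ and $D$ fixed.

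For $c\in(0,\infty)$ and convex penalties $f^\mu$, the classifier $\boldsymbol w^*$ is the unique minimizer of

$$
\frac1N\Big[\|\boldsymbol w\|^2+c\sum_\mu f^\mu(V^\mu)\Big].
\tag{2}
$$

*Manifold-slack method.* Here $f^\mu=\ell\circ g_\mu$. We allow any convex nonincreasing $\ell$ with $0\le\ell(h)\le C(1+h^2)$ that is differentiable at $0$ with $\ell'(0)<0$. This includes the hinge loss, the logistic loss, and the choice $\ell(h)=(1-h)_+^2$ of [5].

*Point-slack method.* This is the ordinary soft-margin support vector machine, trained on $m$ samples per object:

$$
f^\mu(V)=\sum_{i=1}^m(1-V\cdot S_i^\mu)_+^2 .
$$

### B. Soft capacity of general manifolds

*A geometric criterion.* With manifold-slacks, the derivative of (2) at $\boldsymbol 0$ in the direction $\boldsymbol w$ is $c\ell'(0)N^{-1}\sum_\mu g_\mu(V^\mu)$. The sum is the minimum of $\boldsymbol w\cdot\boldsymbol z$ over all $\boldsymbol z=\sum_\mu y^\mu\boldsymbol x^\mu(\vec S^\mu)$. These vectors form a compact convex set. By the separation theorem,

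$$
\boldsymbol w^*=\boldsymbol 0\iff \sum_\mu y^\mu\boldsymbol x^\mu(\vec S^\mu)=\boldsymbol 0\ \text{ for some }\vec S^\mu\in\mathcal M^\mu .
\tag{3}
$$

A related degeneracy for points was noted in [15]. Neither $c$ nor $\ell$ appears in (3). The centers appear only through $\boldsymbol b=\sum_\mu y^\mu\boldsymbol u_0^\mu$.

**Theorem 1.** *Fix arbitrary centers, labels and shapes with $\boldsymbol b\ne\boldsymbol 0$. Let the $N\times PD$ matrix of signed axes $y^\mu\boldsymbol u_l^\mu$, $l\ge1$, have independent $\mathcal N(0,\Sigma/N)$ rows, for any covariance $\Sigma$.*

*(a) Let $\mathcal K=\Sigma^{1/2}(\mathcal M^1\times\cdots\times\mathcal M^P)$, let $T$ be standard Gaussian in $\mathbb R^{PD}$, and define*

$$
\sqrt{N_c}=\mathbb E\max_{a\in\mathcal K}\frac{T\cdot a}{\sqrt{\|\boldsymbol b\|^2+\|a\|^2}} .
\tag{4}
$$

*Let $\tau\ge0$. If $\sqrt N\ge\sqrt{N_c}+2+\tau$, then $\mathbb P(\boldsymbol w^*=\boldsymbol 0)\le2e^{-\tau^2/4}$. If $\sqrt N\le\sqrt{N_c}-2-\tau$, then $\mathbb P(\boldsymbol w^*\ne\boldsymbol 0)\le2e^{-\tau^2/4}$.*

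*(b) Suppose that $\Sigma=I$, that $\|\boldsymbol b\|^2/P\to\rho^2\in(0,\infty)$, and that the shapes are independent copies of a uniformly bounded random shape $\mathcal M$. Define*

$$
\alpha_S^{-1}=\max_{x\ge0}\Phi(x),\qquad
\Phi(x)=D-\rho^2x^2-\mathbb E\,\mathrm{dist}^2(\vec t,x\mathcal M).
\tag{5}
$$

*Then $\mathbb P(\boldsymbol w^*=\boldsymbol 0)$ tends to $0$ for $\alpha<\alpha_S$ and to $1$ for $\alpha>\alpha_S$.*

*Dependence on shape.* The function $\Phi$ is strictly concave. Denote its maximizer by $x_*$. For a sphere of radius $R$ the distance in (5) is $(\|\vec t\|-xR)_+$, and $\rho=1$ recovers the two capacity equations of [5]. Other shapes are equally accessible. For the cube $[-R,R]^D$ the last term of (5) is $D\,\mathbb E(|t_0|-xR)_+^2$.

In general, let $W=\mathbb E\max_{\vec S\in\mathcal M}\vec t\cdot\vec S$ and let $R$ bound $\|\vec S\|$. Since

$$
\|\vec t\|^2-\mathrm{dist}^2(\vec t,x\mathcal M)=\max_{\vec S\in\mathcal M}\big(2x\,\vec t\cdot\vec S-x^2\|\vec S\|^2\big),
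$$

we have $W^2/(\rho^2+R^2)\le\alpha_S^{-1}\le W^2/\rho^2$. The transition therefore occurs for every shape other than a point.

Let $\vec S_*$ be the point of $\mathcal M$ nearest to $-\vec t/x_*$. The condition $\Phi'(x_*)=0$ gives the exact identity

$$
\alpha_S=\frac{\rho^2+R_*^2}{R_*^2D_*},\qquad
R_*^2=\mathbb E\|\vec S_*\|^2,\qquad
D_*=\frac{(\mathbb E\,\vec t\cdot\vec S_*)^2}{R_*^2}.
\tag{6}
$$

Thus the large-$D$ approximation for spheres in [5] becomes exact for every shape and dimension, once the effective dimension is defined as a ratio of averages.

For a mixture of shapes, one value of $x$ must serve all of them. Hence $\alpha_S^{-1}$ is strictly smaller than the average of the individual inverse capacities, unless their maximizers coincide. Inverse max-margin capacities, in contrast, simply average [2].

*Dependence on centers.* By (5), any arrangement of centers and labels has the effect of rescaling the shape to $\mathcal M/\rho$. For unit-norm centers and independent fair labels, $\|\boldsymbol b\|^2/P$ has mean $1$ and variance

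$$
\frac{2}{P^2}\sum_{\mu\ne\mu'}(\boldsymbol u_0^\mu\cdot\boldsymbol u_0^{\mu'})^2 .
$$

Whenever the mean squared overlap of the centers tends to zero, the soft capacity is therefore exactly that of uncorrelated centers. This can hold even for centers confined to a subspace of dimension $\log N$.

### C. Order parameters and fields

From here on, all components of the centers and axes are independent $\mathcal N(0,1/N)$ variables, so $\rho=1$. The penalties $f^\mu$ are independent copies of a random convex function $f$ with $0\le f(V)\le C(1+\|V\|^2)$. Labels and penalties are independent of the centers and axes. This setting covers both methods, including random shapes and random samples.

*Self-consistent equations.* Define

$$
L=\min\big\{\,q+\alpha c\,\mathbb E f(\sqrt q\,v)\ :\ q\ge0,\ \ \alpha\,\mathbb E\|v-t\|^2\le1\big\},
\tag{7}
$$

where $v$ ranges over functions of $(t,f)$ with values in $\mathbb R^{D+1}$.

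**Theorem 2.** *Suppose $L<\alpha c\,\mathbb Ef(0)$. Then the equations*

$$
v=\arg\min_{v'}\Big\{\|v'-t\|^2+\frac{ck}{q}f(\sqrt q\,v')\Big\},\qquad
1=\alpha\,\mathbb E\|v-t\|^2,\qquad
1-k=\alpha\,\mathbb E\,t\cdot(t-v)
\tag{8}
$$

*have exactly one solution with $q,k>0$, and this solution minimizes (7). In the thermodynamic limit, in probability, the minimum of (2) tends to $L$, $\|\boldsymbol w^*\|^2/N\to q$, and*

$$
\frac1P\sum_\mu\varphi\big(V^\mu/\sqrt q,f^\mu\big)\to\mathbb E\,\varphi(v,f)
$$

*for every bounded measurable $\varphi$ that is uniformly Lipschitz in its first argument.*

For quadratic manifold-slacks, (8) is the replica solution of [5], which is thereby proved. It requires no effective sphere. If test points receive independent noise of variance $\sigma^2/N>0$ per neuron, the limiting error is $\mathbb E\,H(v\cdot S/\sigma)$.

*Behavior at the transition.* Let $S_*=(1,\vec S_*)$ and $v_c=t+x_*S_*$.

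**Theorem 3.** *For manifold-slacks with $\alpha_S<\infty$, the hypothesis of Theorem 2 holds exactly when $\alpha<\alpha_S$. In that range*

$$
\mathbb E\|v-v_c\|^2\le\alpha^{-1}-\alpha_S^{-1}.
$$

*If $\ell$ is twice differentiable at $0$, then as $\alpha\uparrow\alpha_S$,*

$$
\sqrt q\sim\frac{c\,|\ell'(0)|}{2x_*\big[2+\alpha_Sc\,\ell''(0)\,\mathbb E g(v_c)^2\big]}\Big(1-\frac{\alpha}{\alpha_S}\Big).
\tag{9}
$$

The norm thus vanishes linearly, while the normalized fields approach a law that depends on neither $c$ nor $\ell$. Averaging over $t_0$ gives the error just below the transition:

$$
\mathbb E\,H\!\left(\frac{x_*+\vec v_c\cdot\vec S}{\sqrt{1+\sigma^2}}\right).
$$

Approximate versions of these statements were found in [5] for spheres with $D\gg1$.

### D. Learning manifolds from samples

*Generalization error.* Let $\nu$ be a compactly supported probability measure on $\mathbb R^D$. Assume that the convex hull $\mathcal M$ of its support has interior points. Each object supplies $m$ independent samples from $\nu$, and we train with point-slacks at a fixed $c$. We then test on a fresh sample of a randomly chosen training object. In the thermodynamic limit the error converges in probability to

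$$
\varepsilon_m=\mathbb E\,\nu(v\cdot S<0),
\tag{10}
$$

with $v$ given by (8).

We also need the max-margin theory of the full manifold [2]. Let $g$ be the smallest field on $\mathcal M$ and put

$$
F(\kappa)=\mathbb E\,\mathrm{dist}^2\big(t,\{g\ge\kappa\}\big).
$$

This function is continuous, strictly increasing and unbounded above. The max-margin capacity is $\alpha_H=1/F(0)$. For $\alpha<\alpha_H$, the maximal margin $\kappa_H>0$ solves $F(\kappa_H)=1/\alpha$.

*Small caps.* The learning curve depends on how rarely samples fall near the edge of the manifold. We assume that for some $A,\gamma>0$,

$$
p(s):=\inf\big\{\nu(a\cdot S<1):\ g(a)\le0,\ \|a\|\le s\big\}\sim A\,s^{-\gamma}\qquad(s\to\infty).
\tag{11}
$$

For the critical regime we also assume that this order is attained on a nonempty open set of unit vectors $\vec\theta$. That is, uniformly on this set and in $\delta>0$,

$$
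\nu\Big(\vec\theta\cdot\vec S<\min_{\mathcal M}\vec\theta\cdot\vec S+\delta\Big)\le C\delta^\gamma .
\tag{12}
$$

**Theorem 4.** *Assume (11) and fix any $c\in(0,\infty)$.*

*(a) If $\alpha<\alpha_H$, then as $m\to\infty$,*

$$
-\log\varepsilon_m\sim\frac{\gamma+2}{2\gamma}\big(\gamma A\,\kappa_H^{\gamma}\,m\big)^{2/(\gamma+2)} .
\tag{13}
$$

*(b) If (12) also holds, there are $C,m_0,\delta_0>0$ such that for all $m\ge m_0$ and $\alpha_H\le\alpha\le\alpha_H+\delta_0$,*

$$
C^{-1}\le\frac{\varepsilon_m}{\big(m^{-1/(\gamma+2)}+\alpha-\alpha_H\big)^{\gamma}}\le C .
\tag{14}
$$

*(c) For every $\alpha>\alpha_H$, $\liminf_m\varepsilon_m>0$.*

*Spheres and ellipsoids.* Let $\nu$ be uniform on a sphere of radius $R$ in dimension $D\ge2$. Then (11) and (12) hold with

$$
\gamma=\frac{D-1}2,\qquad
A=\frac{\Gamma(D/2)}{2\sqrt\pi\,\Gamma((D+1)/2)}\left(\frac{2\sqrt{1+R^2}}{R}\right)^{(D-1)/2}.
\tag{15}
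$$

The same constants apply when $\nu$ is the image of the uniform measure under an invertible linear map, with $R$ the largest radius of the resulting ellipsoid. The learning curve is then:

| Load | Error at large $m$ |
|---|---|
| $\alpha<\alpha_H$ | $\exp[-(C+o(1))\,m^{4/(D+3)}]$, with $C$ from (13) |
| $\alpha=\alpha_H$ | of order $m^{-(D-1)/(D+3)}$ |
| $\alpha$ slightly above $\alpha_H$ | plateau of order $(\alpha-\alpha_H)^{(D-1)/2}$ |

*Origin of the stretched exponential.* Below capacity, errors come from rare objects on which two events coincide. The field is unusually large, of size $s\kappa_H$, which has probability about $e^{-\kappa_H^2s^2/2}$. The samples also miss the thin cap in which the margin would be violated, which has probability about $e^{-mp(s)}$. Optimizing the product over $s$ gives (13). The same kind of balance governs diffusion among random traps [16], and cap measures play a similar role in the theory of random polytopes [17].

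## III. Discussion

*Two capacities.* The two thresholds control different things. The soft capacity $\alpha_S$ is the load at which one point from each signed manifold can be chosen so that the points sum to zero. This explains why it ignores the loss and nearly all of the structure of the centers. The max-margin capacity $\alpha_H$ determines whether the ordinary soft-margin classifier eventually learns the objects from samples. It does so even though that classifier imposes no hard constraints.

*Geometry and generalization.* Capacity depends on averages over typical anchor points, as in (6). The exponents of the learning curve depend instead on the thinnest caps. An ellipsoid with a few long axes can have a small effective dimension, and yet its exponents involve its full dimension $D$. The regularization affects neither the exponents nor the constant in (13).

*Future work.* The axes are Gaussian throughout, and the classifier has no bias. Theorems 2–4 also assume independent centers. Theorem 4 takes $N\to\infty$ before $m\to\infty$, so it does not locate the crossover at finite $N$. We have determined the critical exponents in (14), but not the scaling function.

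## Appendix: Detailed derivations

### 1. Gaussian comparison

Let $G$ be an $n\times d$ matrix of independent standard Gaussians. Let $\xi\in\mathbb R^n$ and $\zeta\in\mathbb R^d$ be independent standard Gaussian vectors. For compact $B\subset\mathbb R^d\times\mathbb R^n$ define the events

$$
E_1=\{\exists(a,a')\in B:\ Ga=a'\},\qquad
E_2=\{\exists(a,a')\in B:\ \big\|a'-\|a\|\xi\big\|\le\zeta\cdot a\}.
$$

We use the following form of the Gaussian min-max theorem [9–11]:

$$
\mathbb P(E_1)\le2\,\mathbb P(E_2),\qquad\text{and for convex }B,\quad \mathbb P(E_1^c)\le2\,\mathbb P(E_2^c).
\tag{A1}
$$

To obtain it, apply Theorem 3 of [10] to $\min_B\max_{\|z\|\le1}z\cdot(Ga-a')$. The auxiliary problem has value $\min_B(\|a'-\|a\|\xi\|-\zeta\cdot a)_+$. Let the comparison level decrease to $0$. The variable $a'$ does not multiply $G$. As in [11], it is included by applying the theorem to $(a,\epsilon a')$ and letting $\epsilon\to0$.

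### 2. Soft capacity: proof of Theorem 1

By (3), the event $\boldsymbol w^*=\boldsymbol 0$ is $E_1$ for the convex set $B=\mathcal K\times\{-\sqrt N\boldsymbol b\}$. Writing $T$ for $\zeta$, the event $E_2$ says that

$$
\big\|\sqrt N\boldsymbol b+\|a\|\xi\big\|\le T\cdot a\quad\text{for some }a\in\mathcal K .
$$

Split $\xi$ into its component $\xi_1$ along $\boldsymbol b$ and the remainder $\xi_\perp$. Put

$$
\chi=\big[\xi_1^2+(\|\xi_\perp\|-\sqrt N)^2\big]^{1/2}.
$$

The triangle inequality in the plane gives, for all $s\ge0$,

$$
\left|\frac{\|\sqrt N\boldsymbol b+s\xi\|}{\sqrt{\|\boldsymbol b\|^2+s^2}}-\sqrt N\right|\le\chi .
$$

Let $\Omega$ be the maximum inside the expectation in (4). Then $E_2$ implies $\Omega+\chi\ge\sqrt N$, and $\Omega-\chi\ge\sqrt N$ implies $E_2$. Moreover,

$$
\mathbb E\chi^2\le1+\mathbb E(\|\xi_\perp\|^2-N)^2/N<3 .
$$

The functions $\Omega\pm\chi$ are $\sqrt2$-Lipschitz in $(T,\xi)$. Gaussian concentration and (A1) now prove (a).

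For (b), maximizing a quadratic in $x$ gives

$$
\Omega_+^2=\max_{x\ge0}\Big\{\sum_\mu\big[\|\vec t^{\,\mu}\|^2-\mathrm{dist}^2(\vec t^{\,\mu},x\mathcal M^\mu)\big]-x^2\|\boldsymbol b\|^2\Big\}.
$$

Each summand is concave in $x$, because $\{(x,z):x\ge0,\ z\in x\mathcal M^\mu\}$ is convex. It is also locally Lipschitz with an integrable constant. By the law of large numbers, the expression in braces, divided by $P$, converges locally uniformly to $\Phi$. Since $\Phi\to-\infty$, concavity implies that the maxima converge too. Thus $\Omega_+^2/P\to\alpha_S^{-1}$. Given the shapes, $\Omega$ has fluctuations of order one, so $N_c/P\to\alpha_S^{-1}$ in probability. Part (a) finishes the proof. ∎

### 3. Self-consistent equations: proof of Theorem 2

*The limiting problem.* Put $r=\sqrt q$ and $V=rv$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2$. Then (7) is the convex problem

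$$
\text{minimize }\ I(r,V)=r^2+\alpha c\,\mathbb Ef(V)\quad\text{subject to}\quad\sqrt\alpha\,\|V-rt\|_2\le r .
$$

Its sublevel sets are bounded, closed and convex, so a minimizer $(r_*,V_*)$ exists. The hypothesis gives $r_*>0$.

The point $(1,t)$ is strictly feasible. Hence there is a multiplier $\beta\ge0$ such that $(r_*,V_*)$ minimizes $I+\beta(\sqrt\alpha\|V-rt\|_2-r)$. If $\beta=0$, lowering $r$ would lower this function. So $\beta>0$ and the constraint is active.

Set $z=V_*-r_*t$ and $k=2r_*/\beta$. The active constraint and stationarity in $r$ give

$$
\alpha\|z\|_2^2=r_*^2,\qquad\alpha\langle z,t\rangle=(k-1)r_* .
\tag{A2}
$$

For every $e$ we have $\|e\|_2\le\|e\|_2^2/(2\|z\|_2)+\|z\|_2/2$, with equality at $e=z$. It follows that $V_*$ minimizes $\|V-r_*t\|^2+ckf(V)$ pointwise. These are equations (8).

Conversely, take any solution of (8) with $q,k>0$ and use the same notation. Pointwise minimality gives

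$$
cf(V)\ge cf(V_*)-\tfrac2k\,z\cdot(V-V_*).
$$

For feasible $(r,V)$ put $e=V-rt$, so that $V-V_*=(r-r_*)t+e-z$. Using (A2),

$$
I(r,V)-I(r_*,V_*)\ge(r-r_*)^2+\tfrac2k\big[rr_*-\alpha\langle z,e\rangle\big].
$$

The bracket is nonnegative by the Cauchy–Schwarz inequality. Expanding $\|e-z\|_2^2$ shows that it is also at least $\frac12[\alpha\|e-z\|_2^2-(r-r_*)^2]$. Therefore

$$
I(r,V)-I(r_*,V_*)\ge(r-r_*)^2+\tfrac1k\big[\alpha\|e-z\|_2^2-(r-r_*)^2\big]_+ .
\tag{A3}
$$

So every solution of (8) is the unique minimizer of (7). Equation (A2) then determines $k$.

*The thermodynamic limit.* Condition on the labels and penalties when applying (A1). Put $a=\boldsymbol w/\sqrt N$ and $r=\|a\|$. The vector of all fields is $V=Ga$, and we write $\xi=(t^\mu)_{\mu\le P}$. Let $I_N(r,V)$ be the cost (2), and let $\|V\|_P^2=P^{-1}\sum_\mu\|V^\mu\|^2$. For small $\epsilon$ and large fixed $M$, the set

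$$
B=\{(a,V):\ I_N(\|a\|,V)\le L+\epsilon,\ \|V\|_P\le M\}
$$

is compact and convex.

Mixing $(r_*,V_*)$ with $(1,t)$ gives a strictly feasible pair $(r,V)$ of cost less than $L+\epsilon$. Take $a=r\zeta/\|\zeta\|$ and $V^\mu=V(t^\mu,f^\mu)$. By the law of large numbers, this choice witnesses $E_2$ with probability tending to one. By (A1), the minimum of (2) is at most $L+\epsilon$ with probability tending to one. Since $\|G\|=O(\sqrt N)$ with probability tending to one, the minimizer and its fields then lie in $B$.

Now let $B'$ be the compact subset of $B$ on which at least one of $r$, $I_N$ and the average of $\varphi$ differs from its claimed limit by $\delta$ or more. Any witness of $E_2$ for $B'$ satisfies

$$
\alpha\|V-r\xi\|_P^2\le r^2(1+o(1)).
$$

Define $V_*^\mu=V_*(t^\mu,f^\mu)$. The empirical versions of (A2) and of $I(r_*,V_*)=L$ hold up to $o(1)$. The derivation of (A3) therefore applies to empirical averages, with an error $o(1)$ that is uniform on $B$. It yields

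$$
I_N\ge L-o(1),\qquad |r-r_*|+\|V-V_*\|_P\le C\sqrt\epsilon+o(1).
$$

For $\epsilon$ small enough in terms of $\delta$, these bounds exclude membership in $B'$. Thus $\mathbb P(E_2)\to0$ for $B'$. By (A1), the minimizer avoids $B'$ with probability tending to one. ∎

### 4. The transition: proof of Theorem 3

For $x>0$, let $S_x$ minimize $\|t+xS\|$ over the manifold, and put $v_x=t+xS_x$. The optimality condition is $g(v_x)=v_x\cdot S_x$. By the symmetry $t\to-t$ and the envelope theorem,

$$
\Phi(x)=\mathbb E\big[-2x\,t\cdot S_x-x^2\|S_x\|^2\big],\qquad\Phi'(x)=-2\,\mathbb Eg(v_x).
$$

Since $\alpha_S<\infty$, we have $x_*>0$. Hence $\mathbb Eg(v_c)=0$ and $\mathbb E\|v_c-t\|^2=\alpha_S^{-1}$. These identities are (6) for $\rho=1$, and rescaling gives (6) for other $\rho$.

Expand $\|v-t\|^2$ around $v_c$ and use $v\cdot S_*\ge g(v)$. For every $v$ that is feasible in (7),

$$
\mathbb E\|v-v_c\|^2+2x_*\,\mathbb Eg(v)\le\epsilon:=\alpha^{-1}-\alpha_S^{-1}.
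\tag{A4}
$$

If $\epsilon\le0$, then $\mathbb Eg(v)\le0$, and Jensen's inequality gives $L=\alpha c\,\ell(0)$.

If $\epsilon>0$, choose $\eta>0$ with $2x_*\eta+\eta^2=\epsilon$. The trial field $v_c+\eta e_0$ is feasible and has $\mathbb Eg=\eta$. For small $r$ its cost is below $\alpha c\,\ell(0)$. Jensen's inequality forces the optimal $v$ to have $\mathbb Eg(v)>0$, so (A4) gives the stated bound on $v-v_c$.

For (9), write $\ell(h)=\ell(0)+\ell'(0)h+h^2\vartheta(h)/2$. The function $\vartheta$ is bounded and nonnegative, and it tends to $\ell''(0)$ at $0$. The cost minus $\alpha c\,\ell(0)$ equals

$$
J=r^2\Big(1+\frac{\alpha c}2\,\mathbb E\big[g(v)^2\vartheta(rg(v))\big]\Big)-\alpha c|\ell'(0)|\,r\,\mathbb Eg(v).
$$

At the optimum $J<0$, so (A4) gives $r=O(\epsilon)$. Define

$$
Q=1+\tfrac12\alpha_Sc\,\ell''(0)\,\mathbb Eg(v_c)^2,\qquad Q'=\frac{\alpha_Sc|\ell'(0)|}{2x_*}.
$$

Since $v\to v_c$ in $L^2$, the optimum satisfies $J\ge Qr^2-Q'\epsilon r-o(\epsilon^2)$. The trial field with $r=Q'\epsilon/(2Q)$ attains $-Q'^2\epsilon^2/(4Q)+o(\epsilon^2)$. Completing the square gives $r\sim Q'\epsilon/(2Q)$, which is (9). ∎

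### 5. Estimates for sampled manifolds

Put $\kappa=1/\sqrt q$, $\bar R=\max_{\mathcal M}\|S\|$ and $s_i=(1-v\cdot S_i/\kappa)_+$. Take $m\ge2$. Constants implied by $\lesssim$ may depend on $\nu$, $c$ and a compact range of $\alpha$, but not on $m$.

*The margin is bounded.* The trial field $t+e_0/\sqrt\alpha$, with a small fixed $q$, shows that $L\le(1-\delta_1)\alpha cm$ for some $\delta_1>0$ independent of $m$. So Theorem 2 applies. Jensen's inequality gives $L\ge\alpha cm(1-\sqrt q\,\bar R\,\mathbb E\|v\|)_+^2$, and feasibility bounds $\mathbb E\|v\|$. Together with $q\le L$, this yields

$$
L^{-1/2}\le\kappa\lesssim1 .
\tag{A5}
$$

*The local problem.* The first equation of (8) reads

$$
v-t=ck\kappa\sum_is_iS_i .
$$

Given the samples, $t$ is a Lipschitz function of $v$, so $v$ has a density. By Fubini's theorem, $\nu(v\cdot S=0)=0$ almost surely. The function $v\mapsto\nu(v\cdot S<0)$ is thus almost surely continuous at $v$, and Theorem 2 gives (10).

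The map $t\mapsto v$ is a proximal map, hence nonexpansive. The point $\kappa e_0$ has zero penalty and is fixed by this map. Therefore

$$
\|v-t\|\le\|t\|+\kappa,\qquad\|v\|\le\|t\|+2\kappa .
\tag{A6}
$$

*The total slack of one object.* The last two equations of (8) give $k=\alpha\,\mathbb E\,v\cdot(v-t)$. Equivalently, $q=\alpha c\,\mathbb E\sum_is_i(1-s_i)$. Hence $L=\alpha c\,\mathbb E\sum_is_i$, an identity used in [5]. Since $v_0-t_0=ck\kappa\sum_is_i$, we obtain the pointwise relation

$$
\sum_is_i=\frac{L}{\alpha c}\,\frac{v_0-t_0}{\mathbb E(v_0-t_0)} .
$$

We have $\|v-t\|\le\bar R(v_0-t_0)$ and $\mathbb E\|v-t\|^2=1/\alpha$. The fourth moment of $\|v-t\|$ is bounded by (A6). Hölder's inequality then gives $\mathbb E(v_0-t_0)\gtrsim1$. Consequently, for $0<\delta\le1$,

$$
\#\{i:\ v\cdot S_i<(1-\delta)\kappa\}\le\delta^{-1}\sum_is_i\lesssim L(1+\|t\|)/\delta .
\tag{A7}
$$

*From samples to measure.* We use the relative Vapnik–Chervonenkis inequality [18, Theorem 5.1]. With probability at least $1-\delta'$, every half-space $\mathcal H\subset\mathbb R^D$ satisfies

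$$
m\,\nu(\mathcal H)\le2\,\#\{i:\vec S_i\in\mathcal H\}+4(D+1)\log(2m+1)+4\log(4/\delta').
$$

Combining it with (A7),

$$
m\,\nu\big(v\cdot S<(1-\delta)\kappa\big)\lesssim L(1+\|t\|)/\delta+Z,
\tag{A8}
$$

where each moment of $Z/\log m$ is bounded uniformly in $m$.

*From measure to depth.* Suppose $g(v)\le h$ and $d>0$. Taking $a=(v-he_0)/d$ in (11) gives

$$
\nu(v\cdot S<h+d)\ge p\big(\|v-he_0\|/d\big).
\tag{A9}
$$

Also $\|v-g(v)e_0\|\le\bar R\|\vec v\|$. Since $p$ is nonincreasing, (11) implies $p(s)\gtrsim\min(1,s^{-\gamma})$. So for every level $h'>g(v)$,

$$
\nu(v\cdot S<h')\gtrsim\min\Big(1,\frac{h'-g(v)}{\|\vec v\|}\Big)^{\gamma}.
\tag{A10}
$$

Finally, on the event $g(v)\ge h$ we have $\|v-t\|\ge\mathrm{dist}(t,\{g\ge h\})$. For any bounded sequence $h_m$, uniform integrability gives

$$
\mathbb P(g(v)<h_m)\to0\quad\Longrightarrow\quad\alpha^{-1}\ge F(h_m)-o(1).
\tag{A11}
$$

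### 6. Below capacity: proof of Theorem 4(a)

*Convergence of the margin.* The projection of $t$ onto $\{g\ge\kappa_H\}$ is feasible in (7) and has zero penalty at $q=\kappa_H^{-2}$. Thus $L\le\kappa_H^{-2}$, and $\kappa\ge\kappa_H$ by (A5). By (A6), (A8) and (A10), $\mathbb P(g(v)<(1-2\delta)\kappa)\to0$ for each small $\delta>0$. Then (A11) and the strict monotonicity of $F$ give $\kappa\to\kappa_H$.

Put $\Lambda=m^{2/(\gamma+2)}$ and

$$
\Psi(x)=\tfrac12x^2+A\kappa_H^\gamma x^{-\gamma}.
$$

The right side of (13) is $\Lambda\min_{x>0}\Psi(x)$. Fix $\delta\in(0,1/4)$.

*Upper bound on the error.* We have $\varepsilon_m\le\mathbb P(g(v)<0)$. Choose $K$ with $K^2/2>\min\Psi$. The event $\|t\|>K\sqrt\Lambda$ has probability $e^{-(K^2/2+o(1))\Lambda}$ and can be discarded.

Fix $t$ outside this event. Cover the ball of radius $\|t\|+2\kappa$ by a net of mesh $\delta\kappa/\bar R$ contained in the ball. The net has polynomially many points in $\Lambda$ and does not depend on the samples.

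If $g(v)<0$, the net point $v'$ nearest to $v$ has $g(v')\le\delta\kappa$. By (A7), the half-space $\{v'\cdot S<(1-2\delta)\kappa\}$ contains at most $j=O(\sqrt\Lambda/\delta)$ samples. By (A9), its measure is at least

$$
\pi_t=p\Big(\frac{\|t\|+3\kappa}{(1-3\delta)\kappa}\Big).
$$

For a fixed half-space of measure at least $\pi_t$, let $X$ count the samples inside it. Markov's inequality applied to $\delta^X$ gives

$$
\mathbb P(X\le j)\le\delta^{-j}e^{-(1-\delta)m\pi_t}.
$$

A union bound over the net therefore gives

$$
\mathbb P(g(v)<0\mid t)\le\exp\big[-(1-\delta)m\pi_t+o(\Lambda)\big].
$$

At $\|t\|=x\sqrt\Lambda$ with $x>0$, we have $m\pi_t/\Lambda\to A\big((1-3\delta)\kappa_H/x\big)^\gamma$.

Divide $[0,K]$ into finitely many short intervals of $x$. On each, bound the Gaussian probability using its left endpoint and bound $\pi_t$ using its right endpoint. Refining the intervals and letting $\delta\to0$ gives

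$$
\liminf_m\big(-\Lambda^{-1}\log\varepsilon_m\big)\ge\min\Psi .
$$

*Lower bound on the error.* Fix $x>0$ and put $s=x\sqrt\Lambda/\kappa$. Choose $a$ with $g(a)\le0$, $\|a\|\le s$ and $\nu(a\cdot S<1)\le(1+\delta)p(s)$. Consider two independent events.

- No sample has $a\cdot S_i<1$. This has probability at least $\exp[-(1+\delta+o(1))mp(s)]$.
- The vector $t$ lies within $\delta\kappa/\bar R$ of $(1+3\delta)\kappa a-2\delta\kappa e_0$. This has probability at least $\exp[-((1+3\delta)^2x^2/2+o(1))\Lambda]$.

When both occur, $t\cdot S_i\ge\kappa$ for every $i$, so $v=t$. At the same time $g(t)\le-\delta\kappa$. By (A10), the misclassified part of the manifold then has measure at least a constant times $\delta^\gamma\Lambda^{-\gamma/2}$, which is $e^{-o(\Lambda)}$. Letting $\delta\to0$ gives

$$
\limsup_m\big(-\Lambda^{-1}\log\varepsilon_m\big)\le\Psi(x).
$$

Minimizing over $x$ proves (13). ∎

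### 7. At and above capacity: proof of Theorem 4(b,c)

For (c), suppose that $\varepsilon_m\to0$ along a subsequence. By (A6) and (A10), $\mathbb P(g(v)<-\delta)\to0$ for every $\delta>0$. Then (A11) gives $\alpha^{-1}\ge F(0)$, which means $\alpha\le\alpha_H$.

For (b), put

$$
\Delta=\alpha_H^{-1}-\alpha^{-1}\ge0,\qquad\eta=m^{-1/(\gamma+2)}+\Delta .
$$

We must show that $\varepsilon_m\asymp\eta^\gamma$ for small $\eta$.

Let $v_H$ be the projection of $t$ onto the cone $\{g\ge0\}$. Moreau's decomposition gives $v_H-t=\lambda\tilde S$, where $\tilde S$ is a point of the manifold, $0\le\lambda\le\|t\|$, and $\lambda\,v_H\cdot\tilde S=0$. Expanding $\|v-t\|^2$ around $v_H$ and averaging,

$$
2\,\mathbb E[\lambda\,g(v)_-]\ \ge\ \Delta+2\,\mathbb E[\lambda\,g(v)_+]+\mathbb E\|v-v_H\|^2 .
\tag{A12}
$$

*Upper bound.* Choose $\vec\theta$ in the open set of (12). Let $a=(a_0,\vec\theta)$ satisfy $g(a)=0$, with the minimum attained at $S^\circ$. At $t=a-S^\circ$ we have $v_H=a$ and $\lambda=1$. By continuity, there is a ball $\mathcal B$ around this $t$ on which $\lambda\ge1/2$, $g(v_H)=0$, $\|\vec v_H\|\ge1/2$, and (12) applies to the direction of $\vec v_H$.

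Define $\psi=1$ off $\mathcal B$ and $\psi=-K$ on $\mathcal B$. Choose the constant $K$ large enough that $\mathbb E[\lambda\psi]\le-1$. The trial field $v'=v_H+\eta\psi e_0$ satisfies

$$
\mathbb E\|v'-t\|^2\le\alpha_H^{-1}-2\eta+\eta^2\,\mathbb E\psi^2\le\alpha^{-1}
$$

for small $\eta$, so it is feasible. Use it with $q=\eta^{-2}$. Off $\mathcal B$ there is no penalty. On $\mathcal B$ each slack is at most $1+K$, and by (12) it is nonzero with probability $O(\eta^\gamma)$. Since $m\eta^{\gamma+2}\ge1$,

$$
L\lesssim\eta^{-2}+m\eta^\gamma\lesssim m\eta^\gamma .
\tag{A13}
$$

Also $\log m\lesssim m\eta^\gamma$. So (A8) with $\delta=1$ gives $\varepsilon_m\lesssim\eta^\gamma$.

*Depth of the violations.* Let $d=(\kappa/2-g(v))_+$. Combine (A13), (A8) with $\delta=1/2$, and (A10). When $d>0$, they give

$$
\min(1,d/\|\vec v\|)\le\eta Y,
\tag{A14}
$$

where each moment of $Y\ge0$ is bounded uniformly in $m$ and $\alpha$. If $\eta Y<1$, then $d\le\eta Y\|\vec v\|$. Otherwise we use $d\le\kappa+\bar R\|v\|$. In both cases

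$$
g(v)_-\le d\le\eta Y(\kappa+\bar R\|v\|).
$$

Thus $X=\lambda g(v)_-/\eta$ has a bounded second moment. By (A12), $\mathbb E\|v-v_H\|^2\lesssim\eta$.

*Lower bound.* We claim that $\mathbb EX\gtrsim1$. If $\Delta\ge\eta/2$, this follows directly from (A12).

Otherwise $\eta<2m^{-1/(\gamma+2)}$. Then (A13) gives $L\lesssim\eta^{-2}$, and (A5) gives $\kappa\gtrsim\eta$. Consider the event that $t_0\le-1$ and that $-t$ lies in the cone generated by the manifold. It has a fixed positive probability because $\mathcal M$ has interior points. On this event $v_H=0$ and $\lambda\ge1$, so $\|\vec v\|\le\|v-v_H\|$. By (A14), outside a set whose probability tends to zero with $\eta$,

$$
d\le\eta Y\|v-v_H\|\le\kappa/4 .
$$

There $g(v)\ge\kappa/4$. Hence $\mathbb E[\lambda g(v)_+]\gtrsim\eta$, and (A12) proves the claim.

By the Paley–Zygmund inequality, $X\gtrsim1$ with probability bounded away from zero. This remains true after restricting $\|t\|$ to a sufficiently large fixed bound. On the resulting event, $g(v)_-\gtrsim\eta$ and $\|v\|\lesssim1$. Equation (A10) gives $\nu(v\cdot S<0)\gtrsim\eta^\gamma$ there. Averaging yields $\varepsilon_m\gtrsim\eta^\gamma$. ∎

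### 8. Caps of spheres and ellipsoids

Let $z$ be one coordinate of a uniform unit vector in $\mathbb R^D$. Integrating its density near $-1$ gives

$$
\mathbb P(z<-1+\delta)\sim\frac{\Gamma(D/2)}{2\sqrt\pi\,\Gamma((D+1)/2)}\,(2\delta)^{(D-1)/2}\qquad(\delta\to0).
$$

This proves (12) for spheres and their invertible linear images.

For an ellipsoid with radii $R_l$, put $b=(\sum_lR_l^2a_l^2)^{1/2}$. Then $g(a)=a_0-b$ and

$$
\nu(a\cdot S<1)=\mathbb P\Big(z<-1+\frac{1+b-a_0}{b}\Big).
$$

For given $a_0$ and $b$, the least possible $\|a\|^2$ is $a_0^2+b^2/R^2$, where $R=\max_lR_l$. To find $p(s)$, we therefore minimize $(1+b-a_0)/b$ subject to $a_0\le b$ and $a_0^2+b^2/R^2\le s^2$.

The choice $a_0=b=sR/\sqrt{1+R^2}$ gives the value $\sqrt{1+R^2}/(Rs)$. Any choice that does at least as well has $b-a_0=O(1)$, because $b\le Rs$. It then has $b\le sR/\sqrt{1+R^2}+O(1)$. So the minimum is asymptotic to $\sqrt{1+R^2}/(Rs)$, which proves (11) with the constants (15). ∎
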